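\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\pa}{\partial}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\LBQ}{\mathrm{L}_{\mathrm{BQ}}}
\newcommand{\NBQ}{\mathrm{N}_{\mathrm{BQ}}}
\newcommand{\SBQ}{\mathrm{S}_{\mathrm{BQ}}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof that stratified surgery maps to analysis}
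\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albin and Piazza used the signature operator to map the Browder-Quinn surgery sequence of a Cheeger space to the analytic surgery sequence of Higson and Roe. We give a short proof of their theorem. The Hilsum-Skandalis perturbation is replaced by one that is linear in the pull-back of forms and is invertible by an elementary estimate. The delocalized Atiyah-Patodi-Singer theorem is reduced, in both parities, to Bott periodicity by a straight-line homotopy. We also show that, contrary to what has been stated, the maps can depend on the ideal boundary conditions.
\end{abstract}

\maketitle

\section{Introduction}

Surgery theory describes the manifolds in the homotopy type of a closed oriented manifold $X$ by an exact sequence that relates its structure set, its normal invariants and the L-groups of $\Gamma=\pi_1X$. Higson and Roe \cite{HR05} showed that, once $2$ is inverted, the signature maps this sequence to one in operator K-theory. On the universal cover $X_\Gamma$, the $\Gamma$-invariant operators of finite propagation that are locally compact, respectively pseudolocal, have as closures an ideal $C^*=C^*(X_\Gamma)^\Gamma$ and a $C^*$-algebra $D^*=D^*(X_\Gamma)^\Gamma$. Their \emph{analytic surgery sequence} is the K-theory sequence of $C^*\subset D^*$, read through the isomorphisms
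\[
K_*(C^*)=K_*(C^*_r\Gamma),\qquad K_{*+1}(D^*/C^*)=K_*(X).
\]
Piazza and Schick \cite{PS16} rebuilt the Higson-Roe map from index classes and $\rho$-classes of the signature operator. For other treatments of manifolds see \cite{Zen17,WXY16,JL18}.

Albin and Piazza \cite{AP17} extended this construction to stratified spaces. There the surgery sequence is that of Browder and Quinn \cite{BQ75}, and the signature operator needs ideal boundary conditions. These are prescribed by a self-dual mezzoperversity, and a space that has one is called a Cheeger space. In this paper we give a short proof of their main theorem.

\begin{theorem}[Albin-Piazza]\label{thm:main}
Let $X$ be a closed, oriented, smoothly stratified Cheeger space of dimension $m$ with fundamental group $\Gamma$. For every self-dual mezzoperversity on $X$, the signature operator defines a commutative diagram
\[
\xymatrix@C=16pt{
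\LBQ(X\times I)\ar@{..>}[r]\ar[d]^-{\Ind_{\rm APS}} & \SBQ(X)\ar[r]\ar[d]^-{\rho} & \NBQ(X)\ar[r]\ar[d]^-{\beta} & \LBQ(X)\ar[d]^-{\Ind_{\rm APS}}\\
K_{m+1}(C^*_r\Gamma)[\tfrac12]\ar[r]^-{\iota} & K_{m+1}(D^*(X_\Gamma)^\Gamma)[\tfrac12]\ar[r] & K_m(X)[\tfrac12]\ar[r] & K_m(C^*_r\Gamma)[\tfrac12]}
\]
from the Browder-Quinn sequence to the Higson-Roe sequence. The outer vertical maps are homomorphisms, and none of the maps depends on a choice of metric.
\end{theorem}

For $f:M\to X$ we have $\beta[f]=f_*[D_M]-[D_X]$, and $\rho[f]$ is the $\rho$-class of the signature operator of $M\sqcup -X$, made invertible by means of $f$. The outer maps are Atiyah-Patodi-Singer (APS) index classes. The left one is divided by a constant $\kappa_m\in\{\pm1,\pm2\}$, which accounts for the usual discrepancy between signature operators in adjacent dimensions. The dotted arrow is a group action, and the first square asserts that $\rho(\alpha\cdot[f])=\rho[f]+\iota\Ind_{\rm APS}(\alpha)$.

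The proof in \cite{AP17} uses two versions of the Hilsum-Skandalis perturbation \cite{HS92}, a compressed one on closed spaces and an uncompressed one on spaces with cylindrical ends. It imports from \cite{Wah13} the comparison between them and the composition formula for $\rho$, and from \cite{PS14,PS16,Zen17} the delocalized APS theorem. None of these is assumed here. Our proof rests on two observations.

First, let $T$ be a bounded substitute for $f^*$, let $T'$ be its adjoint for the intersection pairings, and let $\gamma$ be the parity of forms. If $f$ is an equivalence, then
\[
J=\gamma\begin{pmatrix}0&T\\ T'&0\end{pmatrix}
\]
anticommutes with $d$, and $J^2$ is chain homotopic to $1$. It follows in a few lines that
\[
d+d^*+t(J+J^*)
\]
is invertible for small $t>0$. This formula involves no chain homotopy, no functional calculus and no change of Hermitian form, so it is compatible with cylindrical ends. The vanishing of the APS index of an equivalence is then immediate, and the composition formula is a rotation.

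Second, on a cylinder we ask for pseudolocality only along $X_\Gamma$, and not along the axis. In the resulting algebra a straight line joins the bounded transform of the signature operator to a Wiener-Hopf operator with coefficients in $D^*$. The delocalized APS theorem and the bordism invariance of $\beta$ both become Bott periodicity.

Several ingredients are borrowed. The bounded pull-back is due to Hilsum and Skandalis, and to \cite{ALMP17} for Cheeger spaces. Our perturbation is the first-order term of the one in \cite{HS92}, though we have not seen it used by itself. Viewing the delocalized APS theorem as a boundary map on the cylinder goes back to \cite{PS14}; proofs through product formulas are in \cite{XY14,Zei16,Zen17}. The rotation in the gluing lemma is Bunke's \cite{Bun95}. Apart from standard operator K-theory, the proof quotes only the basic properties of the $L^2$ de Rham complex, stated in \S\ref{sec:L2}. The top row of the diagram is taken from \cite{BQ75}.

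It is also asserted in \cite{AP17}, after the theorem, that the maps do not depend on the mezzoperversity. We prove this for spaces of depth one, and for Witt spaces there is no choice to make. In general it is false: Proposition \ref{prop:example} gives a counterexample of depth two.

The paper is organized as follows. Section \ref{sec:BQ} recalls the surgery sequence. Section \ref{sec:classes} defines the K-theory classes of closed spaces, and Section \ref{sec:bordism} treats spaces with boundary. Section \ref{sec:pert} constructs the perturbation, and Section \ref{sec:map} proves the theorem. Section \ref{sec:further}, which the proof does not use, identifies our maps with those of \cite{AP17} and discusses the mezzoperversity.

\subsection*{Notation}
The space $X$ and its mezzoperversity are fixed, and $X_\Gamma$ has a proper $\Gamma$-invariant length metric. We assume $m\geq1$, since the top row is trivial for a point. A minus sign on a space or a map reverses orientations.

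\section{Browder-Quinn surgery}\label{sec:BQ}

\subsection{Spaces and transverse maps}
A mezzoperversity is a choice, made inductively over the strata, of flat subbundles of the middle-degree cohomology of the links. It is self-dual if each subbundle is its own orthogonal complement for the intersection form. By a \emph{space} we mean a compact, oriented, smoothly stratified pseudomanifold with collared, possibly empty, boundary, together with a self-dual mezzoperversity and a continuous map to $X$.

A smooth stratified map is \emph{transverse} if the bundle of cones around each stratum is pulled back from the target. In distinguished charts it has the form
\begin{equation}\label{eq:chart}
f_0\times\id:U\times C(\Lambda)\longrightarrow V\times C(\Lambda),
\end{equation}
with $U,V$ Euclidean and $\Lambda$ the link. Self-dual mezzoperversities pull back along such maps. By flatness, the pull-back is unchanged by transverse homotopies.

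A \emph{map} $f:M\to Y$ will be a transverse map of pairs, where $M$ has the mezzoperversity and the map to $X$ induced from $Y$. An \emph{equivalence} is an orientation preserving map that is invertible up to transverse homotopies of pairs. Since boundaries are collared, it is enough that $f$ and $\pa f$ each be invertible up to transverse homotopy. All maps, homotopies and metrics are products in the collars, and corners are rounded.

\subsection{The surgery sequence}\label{sec:sequence}
We recall the terms of the top row from \cite{BQ75,Wei94}, in the form used in \cite{AP17}.

A cycle for $\LBQ(X)$ is a normal map $f:M\to Y$ of $m$-dimensional spaces with $\pa f$ an equivalence, together with a transverse map $Y\to X$. It is null-bordant if there is a normal map $\Phi$, transverse over $X$, with
\[
\pa\Phi=f\cup_{\pa f}f',\qquad f'\text{ an equivalence}.
\]
Cycles $f_0,f_1$ are identified if $f_1\sqcup -f_0$ is null-bordant, and the sum is disjoint union. Cycles for $\LBQ(X\times I)$ have dimension $m+1$ and lie over $X\times I$, which we project to $X$. All spaces carry the mezzoperversity pulled back from $X$.

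The set $\NBQ(X)$ consists of normal maps $M\to X$ modulo normal bordisms $W\to X\times I$. The set $\SBQ(X)$ consists of equivalences $M\to X$ modulo bordisms that are equivalences. The solid arrows of the top row are the forgetful maps.

To let $\alpha\in\LBQ(X\times I)$ act on $[f:M\to X]$, one realizes $\alpha$ by a normal map $\Phi:W\to M\times I$, lying over $X$ through $f$, with $\pa\Phi=g\sqcup-\id_M$ and $g$ an equivalence. Then $\alpha\cdot[f]=[f\circ g]$.

The bundle data, and the convention that maps are diffeomorphisms on strata of dimension less than five, serve to construct this action and to make the sequence exact. They play no part below.

\section{K-theory classes of the signature operator}\label{sec:classes}

\subsection{The $L^2$ de Rham complex}\label{sec:L2}
Let $Z$ be a closed space of dimension $n$. A \emph{metric} is a Riemannian metric on the regular part that is quasi-isometric to an iterated incomplete edge metric. Metrics form a convex set, and any two are quasi-isometric.

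On complex $p$-forms let $\gamma=(-1)^p$. Let $\tau=i^{\lceil n/2\rceil}c(e_1)\cdots c(e_n)$, where $(e_j)$ is an oriented orthonormal frame and $c(e)=e\wedge{}-e\lrcorner$. Then $\tau$ is a self-adjoint involution, equal to the Hodge star up to a phase in each degree, and $\gamma\tau=(-1)^n\tau\gamma$. We quote two facts from \cite{ALMP18,ABLMP15}; see also \cite[\S5]{Alb17}.
\begin{itemize}
\item[(H1)] The mezzoperversity defines a closed extension $d$ of the exterior derivative on $L^2$ forms, with $d^2=0$ and $d^*=(-1)^{n+1}\tau d\tau$. The self-adjoint operator $D=d+d^*$ has compact resolvent.
\item[(H2)] The domain of $d$ is stable under multiplication by smooth functions on $Z$, is defined by local conditions, and does not depend on the metric. In particular, it is respected by local stratified diffeomorphisms that preserve the mezzoperversity.
\end{itemize}
We also need the following consequence.
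\begin{itemize}
\item[(H3)] If $P$ is a closed manifold, the complex of $Z\times P$ is the Hilbert tensor product of those of $Z$ and $P$.
\end{itemize}
Indeed, the products of a form in $\dom D$ with a smooth form on $P$ span a core for the tensor product. They satisfy the ideal boundary conditions, which constrain only the leading terms along the links. So one differential extends the other. Both satisfy the duality relation in (H1), so they are equal. By locality, (H3) also holds for $P=\R$, and for a box with no condition on its boundary.

If $Z$ has a boundary, attach the end $[0,\infty)\times\pa Z$ and extend its coordinate $x$ by zero over $Z$. Let $H_Z$ be the space of $L^2$ forms on the $\Gamma$-covering pulled back from $X_\Gamma$. Define $d$ on the forms $w$ that satisfy the local conditions and have $w,dw\in L^2$. Cut-off functions with small gradient show that the compactly supported such forms are a core. Moreover, every small open set embeds in a closed space, namely a double. Hence $d^*=(-1)^{n+1}\tau d\tau$ still holds, $D$ is self-adjoint, and $\varphi(D\pm i)^{-1}$ is compact for compactly supported $\varphi$.

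\subsection{Operator algebras}\label{sec:algebras}
Through the reference map and $x$, the space $H_Z$ is a module over $C_0(X_\Gamma\times\R)$. So is the space of forms on the covering of a full cylinder $\R\times N$, with $N$ closed. Call an operator \emph{controlled} if it is bounded, $\Gamma$-invariant and of finite propagation in $X_\Gamma\times\R$. Let $Q_r$ be the projection onto $|x|\le r$. Define:
\begin{itemize}
\item $\fB$, the norm closure of the controlled operators;
\item $\fC$, the closure of the controlled $F$ with every $Q_rFQ_r$ locally compact over $X_\Gamma$;
\item $\fD$, the closure of the controlled $F$ with every $Q_rFQ_r$ pseudolocal over $X_\Gamma$;
\item $\fD_0$, the closure of $\bigcup_rQ_r\fD Q_r$, and $\fC_0=\fC\cap\fD_0$.
\end{itemize}
Then $\fC$ is an ideal in $\fB$, and $\fC,\fD_0$ are ideals in $\fD$. No condition is placed on commutators with functions of $x$. We use the same letters for operators between two modules.

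After an ample module is added to $H_Z$, we have $\fC_0\subset C^*$ and $\fD_0\subset D^*$. We always push K-theory classes forward in this way; the result does not depend on the ample module \cite{HR00,PS14}. Classes coming from operators that commute with $\Gamma$ and $C_0(X_\Gamma)$ vanish in $K_*(D^*)$. Indeed, on an infinite multiple of the module these operators form a subalgebra of $D^*$ that admits an Eilenberg swindle.

A \emph{perturbation} is a self-adjoint $A\in\fB$ with $\tau A=(-1)^{n+1}A\tau$, the relation satisfied by $D$. It is \emph{trivializing} if $D+A$ is invertible. Put $\chi=\frac2\pi\arctan$.

\begin{lemma}\label{lem:compare}
Let $B,B_0,B_1$ be operators of the form $D+A$, possibly on different spaces.
\begin{itemize}
\item[(i)] We have $g(B)\in\fC$ for $g\in C_0(\R)$, and $\chi(B)\in\fD$.
\item[(ii)] Suppose $V\in\fB$ maps $\dom B_0$ into $\dom B_1$, and $E=B_1V-VB_0$ lies in $\fB$. Then $\chi(B_1)V-V\chi(B_0)$ lies in $\fC$ and has norm at most $\|E\|$. It lies in $\fC_0$ if $E=Q_rEQ_r$ for some $r$.
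\end{itemize}
\end{lemma}

\begin{proof}
If $h$ is a bounded smooth function with $|dh|\le c$, then $e^{\lambda h}De^{-\lambda h}=D-\lambda[D,h]$, so
\[
\|e^{\lambda h}e^{isD}e^{-\lambda h}\|\le e^{c|\lambda s|}.
\]
Let $\lambda\to\pm\infty$, and take for $h$ smoothed and truncated distance functions. This shows that $e^{isD}$ has propagation $O(1+|s|)$. Thus a bounded function of $D$ is controlled if its Fourier transform has compact support. Such functions are dense in $C_0(\R)$ and in $\chi+C_0(\R)$. Together with the local compactness of the resolvent, this gives $g(D)\in\fC$. By a Neumann series, $(B\pm i\lambda)^{-1}\in\fC$ for large $\lambda$, so $g(B)\in\fC$.

Next, $\chi(s)=\frac1\pi\int_1^\infty\sum_\pm(s\pm i\lambda)^{-1}d\lambda$. Hence, for any bounded $V$ with $E$ bounded,
\[
\chi(B_1)V-V\chi(B_0)=-\frac1\pi\sum_\pm\int_1^\infty(B_1\pm i\lambda)^{-1}E\,(B_0\pm i\lambda)^{-1}d\lambda,
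\]
and the integral converges in norm. This proves (ii). Taking for $V$ a compactly supported smooth function on the covering shows that $\chi(D)$ is pseudolocal, so $\chi(D)\in\fD$. Taking $V=1$ gives $\chi(B)-\chi(D)\in\fC$.
\end{proof}

\subsection{K-homology classes and rho classes}\label{sec:closed}
Let $F$ be a self-adjoint invertible element of a quotient of $\fD$, with $\tau F=(-1)^{n+1}F\tau$. It has a class $[F]$ in $K_{n+1}$ of that quotient. For $n$ odd, $[F]$ is the class of the positive spectral projection of $\tau F$. For $n$ even, let $H^\pm$ be the eigenspaces of $\tau$ and $F_+:H^+\to H^-$ the restriction of $F$. Then $[F]=[uF_+]$, where $u:H^-\to H^+$ is a measurable $\Gamma$-invariant bundle isometry. Any two such $u$ are homotopic. As in \cite{AP17}, the signature operator in odd dimensions is thus taken on all forms.

Let $Z$ be closed, so that $\fD=\fD_0$. By Lemma \ref{lem:compare}, the class
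\[
\beta(Z)=[\chi(D+A)]\in K_{n+1}(D^*/C^*)=K_n(X)
\]
does not depend on $A$. It is the push-forward to $X$ of the K-homology class of the signature operator. If $A$ is trivializing, $\beta(Z)$ lifts to the \emph{rho class}
\[
\rho(Z,A)=[\chi(D+A)]\in K_{n+1}(D^*).
\]
By Lemma \ref{lem:compare}(ii), this is constant along norm-continuous paths of trivializing perturbations.

\section{Bordisms and index classes}\label{sec:bordism}

\subsection{The APS index class}
Let $Z$ have dimension $n+1$ and boundary $N$. Writing forms on $\R\times N$ as $w+dx\wedge w'$ identifies their Hilbert space with $L^2(\R)\otimes\C^2\otimes H_N$. Let $\xi=-i\pa_x$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Then $c(dx)=-i\sigma_2$ and $c(e)=c_N(e)\sigma_3$ for $e$ tangent to $N$. With (H3) this gives
\begin{equation}\label{eq:cyl}
\gamma_\cyl=\gamma\sigma_3,\qquad D_\cyl=D\sigma_3+\xi\sigma_2,\qquad
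\tau_\cyl=\begin{cases}\tau\sigma_1&n\text{ odd},\\ \tau\sigma_2&n\text{ even}.\end{cases}
\end{equation}
For a perturbation $A$ on $N$, put $B=D+A$ and $B_\cyl=B\sigma_3+\xi\sigma_2$. Note that $B_\cyl^2=B^2+\xi^2$.

Let $\Pi$ be the projection onto $x>0$. A perturbation $\mathbf A$ on $Z$ \emph{extends} $A$ if $\mathbf A-\Pi A\sigma_3$ is supported in a bounded range of $x$. Choose one and put $\bB=D_Z+\mathbf A$. Since $\Pi$ commutes with controlled operators up to terms supported in a bounded range of $x$, the compression $F\mapsto\Pi F\Pi$ is a unital $*$-homomorphism from $\fD(\R\times N)$ to $\fD(Z)/\fD_0(Z)$. Apply Lemma \ref{lem:compare}(ii) with $V$ a smooth function of $x$ that is $0$ for $x\le1$ and $1$ for $x\ge2$. It gives
\begin{equation}\label{eq:end}
\chi(\bB)\equiv\Pi\,\chi(B_\cyl)\,\Pi\pmod{\fD_0}.
\end{equation}

Suppose $A$ is trivializing. Then $B_\cyl$ is invertible, so $\chi(\bB)$ is invertible modulo $\fD_0$. It is also invertible modulo $\fC$, and hence modulo the intersection $\fC_0$. The boundary map of $\fC_0\subset\fD$ defines the \emph{APS index class}
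\[
\Ind(Z,A)=\pa[\chi(\bB)]\in K_{n+1}(C^*).
\]
By Lemma \ref{lem:compare}(ii), it does not depend on the extension, and it is constant along paths of trivializing perturbations. It vanishes if $A$ has a trivializing extension. In even dimensions $u$ may be replaced by any unitary $H^-\to H^+$ in $\fD$, since $\pa$ kills $K_1(\fD)$. For closed $Z$ we write $\Ind(Z)$; this is the image of $\beta(Z)$ in the Higson-Roe sequence.

\subsection{The delocalized APS theorem}

\begin{theorem}\label{thm:APS}
There are constants $\kappa_n$, equal to $\pm1$ for $n$ odd and $\pm2$ for $n$ even, such that for every space $Z$ of dimension $n+1\ge2$:
\begin{itemize}
\item[(a)] $\kappa_n\,\beta(\pa Z)=0$;
\item[(b)] $\iota\Ind(Z,A)=\kappa_n\,\rho(\pa Z,A)$ for every trivializing perturbation $A$ on $\pa Z$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove both statements at once. Take $\fI=\fC$ and $A=0$ in case (a), and $\fI=0$ in case (b). Then $F=\chi(B)$ is invertible in $\cA=\fD(N)/\fI(N)$. Let $\delta$ be the boundary map of
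\begin{equation}\label{eq:ext}
0\longrightarrow \fD_0/(\fD_0\cap\fI)\longrightarrow\fD/\fI\longrightarrow\fD/(\fD_0+\fI)\longrightarrow0
\end{equation}
on $Z$, pushed forward to $K_*(D^*/C^*)$ in case (a) and to $K_*(D^*)$ in case (b).

In case (a), $\delta[\chi(\bB)]=0$, because $\chi(\bB)$ is already invertible in $\fD/\fC$. In case (b), $\delta[\chi(\bB)]=\iota\Ind(Z,A)$ by naturality. So it suffices to show that $\delta[\chi(\bB)]=\kappa_n[F]$. By \eqref{eq:end} we may compute on the cylinder, and we omit the compression from the notation.

\emph{Step 1: a straight line.} Put
\[
G(F)=(F\sigma_3+\xi\sigma_2)(1+\xi^2)^{-1/2}.
\]
This lies in $\fD(\R\times N)$. Indeed, continuous functions of $\xi$ with limits at $\pm\infty$ lie in $\fB$ and commute with $C_0(X_\Gamma)$, and $Q_rg(\xi)Q_r$ is compact on $L^2(\R)$ for $g\in C_0(\R)$. The square $G(F)^2=(F^2+\xi^2)/(1+\xi^2)$ is invertible modulo $\fI$.

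Now $\chi(B_\cyl)$ is $B\sigma_3+\xi\sigma_2$ times a positive function of $B^2+\xi^2$. Its anticommutator with $G(F)$ is therefore a positive function of $(B,\xi)$ times $B\chi(B)+\xi^2\ge0$. Hence
\[
\big((1-s)\chi(B_\cyl)+sG(F)\big)^2\ \ge\ (1-s)^2\chi(B_\cyl)^2+s^2G(F)^2\qquad(0\le s\le1).
\]
So the segment consists of invertibles modulo $\fI$, and $\delta[\chi(\bB)]=\delta[G(F)]$.

\emph{Step 2: the symbol.} Let $F_0=-\tau$ for $n$ odd, and $F_0=u+u^*$ for $n$ even. Then $G(F_0)$ commutes with $C_0(X_\Gamma)$, so $\delta[G(F_0)]=0$ by \S\ref{sec:algebras}. Viewed as functions of $\xi$, the operators $G(F)$ and $G(F_0)$ agree at $\pm\infty$. Thus $[G(F)]-[G(F_0)]$ comes from a class $b\in K_n(C_0(\R)\otimes\cA)$, which we identify.

For $n$ odd, use $\sigma_3$ as the isometry between the eigenspaces of $\tau_\cyl$. The positive eigenspace, where $\sigma_1=\tau$, is a copy of $H_N$. On it, $\sigma_3G(F)=(F-i\xi\tau)(1+\xi^2)^{-1/2}$. So $b$ is the class of $(i\xi-\tau F)(i\xi+1)^{-1}$. Deforming $\tau F$ to its sign $2P-1$ gives
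\[
1-P+P\,\frac{i\xi-1}{i\xi+1}.
\]
This is the Bott loop of the projection $P$, and $[P]=[F]$.

For $n$ even, $\tau_\cyl G(F)=(i\tau F\sigma_1+\xi\tau)(1+\xi^2)^{-1/2}$. On each of the two eigenspaces of $\sigma_1$, identify $H^-$ with $H^+$ by $u$. We obtain
\[
(1+\xi^2)^{-1/2}\begin{pmatrix}\xi&v^*\\ v&-\xi\end{pmatrix},\qquad v=\mp i\,uF_+,
\]
and $F_0$ gives the same matrix with $v$ scalar. Deform $v$ to a unitary. The difference of the positive projections for $v$ and for a scalar is, up to a universal sign, the suspension of $[v]=[F]$. (For the universal unitary in $C(S^1)$ it is the Hopf generator of $K^0(\R\times S^1)$.) So $b$ is $\pm2$ times the suspension of $[F]$.

\emph{Step 3: Bott periodicity.} The operators $\Pi g(\xi)\Pi$ on $L^2(0,\infty)$, with $g\in C_0(\R)$, generate the Wiener-Hopf extension
\[
0\to\mathcal K\to\mathcal T\to C_0(\R)\to0.
\]
Its tensor product with $M_2(\cA)$ maps to \eqref{eq:ext}. The induced map on the K-theory of the ideals is compatible with pushing forward, since it comes from an isometry $w\mapsto e\otimes w$ that commutes with $\Gamma$ and $C_0(X_\Gamma)$. The boundary map $K_n(C_0(\R)\otimes\cA)\to K_{n+1}(\cA)$ of the Wiener-Hopf extension is the periodicity isomorphism \cite{Cun84}. It inverts the Bott map and the suspension map, up to signs independent of $\cA$. Hence $\delta[G(F)]=\kappa_n[F]$.
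\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
Let $Z=Z_1\cup_NZ_2$ be closed, and let $A$ be a trivializing perturbation on $N$. Then $\Ind(Z_1,A)+\Ind(Z_2,A)=\Ind(Z)$.
\end{lemma}

\begin{proof}
Attach ends to $Z\sqcup(I\times N)$ and to $Z_1\sqcup Z_2$, and perturb by $A\sigma_3$ on all four ends. Each of the two resulting spaces contains two copies of a neck $[0,1]\times N$. One space is obtained from the other by cutting the necks and reconnecting them crosswise.

Define a unitary $V$ between their Hilbert spaces as follows. On the pair of necks it is the rotation by an angle that increases smoothly from $0$ to $\pi/2$ along the neck. Off the necks it is the evident identification, with a sign on one of the four pieces. Then $V$ is controlled, preserves domains, and commutes with $\tau$ and $C_0(X_\Gamma)$. It intertwines the perturbed operators up to an element of $\fB$ supported in a bounded range of $x$. By Lemma \ref{lem:compare}(ii), the two index classes agree. The cylinder contributes zero because $B_\cyl$ is invertible.
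\end{proof}

\section{Equivalences and associated perturbations}\label{sec:pert}

\subsection{The bounded pull-back}
A \emph{chain map} is a degree-preserving $T\in\fB$ that respects the domains of $d$ and commutes with $d$. We write $T_0\simeq T_1$ if $T_0-T_1=dk+kd$ for some $k\in\fB$ respecting the domains.

For a chain map $T:H_Y\to H_M$ with $\dim M=\dim Y$, let $T'=\tau_YT^*\tau_M$. This is the adjoint of $T$ for the pairings $\int w_1\wedge\overline{w_2}$. By (H1), $T'$ is a chain map, and $T_0\simeq T_1$ implies $T_0'\simeq T_1'$. Call $T$ \emph{homotopy unitary} if $T'T\simeq1$ and $TT'\simeq1$.

The next lemma is the Hilsum-Skandalis construction. We include a proof because we need it on spaces with ends.

\begin{lemma}\label{lem:pullback}
Every map $f:M\to Y$ determines, up to homotopy, a chain map $T_f:H_Y\to H_M$, which can be taken equal to $1\otimes T_{\pa f}$ on the ends. We have $T_{\id}\simeq1$ and $T_{f\circ g}\simeq T_gT_f$. If $f$ is an equivalence, then $T_f$ is homotopy unitary.
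\end{lemma}

\begin{proof}
Let $\Omega$ be a compact box of even dimension and $\pi:M\times\Omega\to M$ the projection. A \emph{thickening} of $f$ is a transverse map $p:M\times\Omega\to Y$ that is a submersion on every stratum, together with a transverse homotopy to $f\circ\pi$. It is a product in the collars, so it extends over the ends, and the homotopy lifts it to the coverings.

\emph{Existence.} In a chart $V\times C(\Lambda)$ of $Y$, multiply a coordinate vector field of $V$ by a cut-off function that is constant along the cones near every stratum. The flow of this field is a transverse map $Y\times\R\to Y$. Near $\pa Y$ use fields pulled back from $\pa Y$; there $f$ is already submersive in the normal direction. By \eqref{eq:chart}, a transverse map that is submersive at a point is submersive at the nearby points of all strata. By compactness, then, $f$ followed by finitely many such flows, with small times as the coordinates of $\Omega$, is a thickening.

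\emph{Definition.} In suitable charts $p$ is the projection of a product with a box, and finitely many charts suffice up to $\Gamma$ and translation in $x$. By (H2) and (H3), $p^*$ is a controlled chain map. Let $v$ be a real top-degree form of integral one, compactly supported in the interior of $\Omega$, and let $e=\pi_*(v\wedge\cdot)$. The Poincar\'e lemma for the box and (H3) give $e\pi^*=1$ and $\pi^*e\simeq1$. Put
\begin{equation}\label{eq:T}
T_f=e\,p^*=\pi_*(v\wedge p^*\,\cdot).
\end{equation}
It has the stated form on the ends. It is characterized up to homotopy by $\pi^*T_f\simeq p^*$, so its homotopy class does not depend on $v$.

\emph{Uniqueness and functoriality.} Let $p_0,p_1$ be thickenings of homotopic maps. After composing with projections, they have the same box. Join them by a homotopy that is stationary near its endpoints. Thicken the homotopy as above, multiplying the flow times by a function of the homotopy parameter that vanishes exactly on smaller neighborhoods of the endpoints. We obtain a single thickening which equals $p_0$ on one sub-box and $p_1$ on another, up to projections. Moving $v$ from one sub-box to the other shows that $p_0$ and $p_1$ give homotopic operators.

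The identity is its own thickening. If $p,q$ thicken $f,g$, then $p\circ(q\times\id)$ thickens $f\circ g$, and Fubini's theorem gives $T_{f\circ g}\simeq T_gT_f$. In particular, if $f$ is an equivalence, then $T_f$ has a homotopy inverse.

\emph{Unitarity.} Let $f$ be an equivalence. The operator $S=p_*(v\wedge\cdot)$ is adjoint to $v\wedge p^*$ for the wedge pairings. Since $v$ vanishes near $\pa\Omega$, duality shows that $S$ is a chain map. We have $T_f'=S\pi^*$, so
\[
T_f'T_f=S\pi^*T_f\simeq Sp^*=p_*v .
\]
The last operator is multiplication by a closed function on the regular part of $Y$. Its value is the degree of $f$, which is $1$. As $T_f$ has a homotopy inverse, $T_fT_f'\simeq1$ as well.
\end{proof}

\subsection{A linear perturbation}

\begin{lemma}\label{lem:key}
Let $J$ and $k$ be bounded operators preserving $\dom d$, with
\[
dJ+Jd=0,\qquad J^2=1+dk+kd .
\]
If $t>0$ and $4t\|k\|(1+2\|J\|)\le1$, then $D+t(J+J^*)$ has no spectrum in $(-t,t)$.
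\end{lemma}

\begin{proof}
For a unit vector $w\in\dom D$, put $a=dw+tJw$ and $b=d^*w+tJ^*w$, so that $a+b=(D+t(J+J^*))w$. Since $d^2=0$ and $dJ+Jd=0$,
\[
\ang{a,b}=t^2\ang{J^2w,w}=t^2\big(1+\ang{kw,d^*w}+\ang{k\,dw,w}\big).
\]
Suppose $\|a+b\|<t$. Then $\|dw\|$ and $\|d^*w\|$ are at most $\|Dw\|<t(1+2\|J\|)$, so $\operatorname{Re}\ang{a,b}\ge t^2/2$. But then $\|a+b\|^2\ge4\operatorname{Re}\ang{a,b}\ge2t^2$, a contradiction.
\end{proof}

Let $T:H_Y\to H_M$ be a homotopy unitary chain map in dimension $n$. On $M\sqcup-Y$, where $\tau=\tau_M\oplus-\tau_Y$, put
\[
J_T=\gamma\begin{pmatrix}0&T\\ T'&0\end{pmatrix},\qquad A_T=t(J_T+J_T^*).
\]
Then $J_T$ anticommutes with $d$, and $J_T^2=TT'\oplus T'T\simeq1$. From $T'=\tau_YT^*\tau_M$ and $\gamma\tau=(-1)^n\tau\gamma$ we get $\tau J_T\tau=(-1)^{n+1}J_T^*$. So $A_T$ is a perturbation, and by Lemma \ref{lem:key} it is trivializing for all small $t>0$.

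One $t$ serves for any path of such $T$ along which the homotopies stay bounded. This applies to the segment between two homotopic chain maps. Consequently the classes
\begin{align*}
\rho(f)&=\rho(M\sqcup-Y,A_{T_f})&&\text{for an equivalence $f$ of closed spaces},\\
\Ind(f)&=\Ind(M\sqcup-Y,A_{T_{\pa f}})&&\text{for a map $f$ with $\pa f$ an equivalence}
\end{align*}
depend neither on $t$ nor on the choices in Lemma \ref{lem:pullback}. For a map of closed spaces of equal dimension, put $\beta(f)=\beta(M\sqcup-Y)$. All three classes are additive under disjoint union.

\begin{proposition}\label{prop:two}\
\begin{itemize}
\item[(a)] If $f$ is an equivalence of spaces with boundary, then $\Ind(f)=0$.
\item[(b)] If $g:L\to M$ and $f:M\to Y$ are equivalences of closed spaces, then
\[
\rho(g)+\rho(f)=\rho(f\circ g)+\rho(\id_M).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:cyl}, $(1\otimes T)'=1\otimes T'$ and $J_{1\otimes T}=J_T\sigma_3$. So the trivializing perturbation $A_{T_f}$ extends $A_{T_{\pa f}}$.

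(b) Let $U_s$ be a path in $U(2)$ from the identity to the flip, acting on $H_M\oplus H_M$. The chain maps
\[
(T_g\oplus1)\,U_s\,(1\oplus T_f):H_M\oplus H_Y\longrightarrow H_L\oplus H_M
\]
are homotopy unitary, with bounded homotopies. They join $T_g\oplus T_f$ to the direct sum of $T_gT_f\simeq T_{f\circ g}$ and the identity of $H_M$.
\end{proof}

\section{Mapping the surgery sequence to analysis}\label{sec:map}

We now prove Theorem \ref{thm:main}. We invert $2$, so that the constants $\kappa_n$ become units.

\subsection{The maps out of $\SBQ(X)$ and $\NBQ(X)$}
Let $\Phi$ be an equivalence with $\pa\Phi=f_1\sqcup-f_0$. Any metrics on the boundary extend to the bordism. By Theorem \ref{thm:APS}(b) and Proposition \ref{prop:two}(a),
\[
\rho(f_1)+\rho(-f_0)=0.
\]
Applied to $f_0\times\id_I$, this gives $\rho(-f_0)=-\rho(f_0)$. Hence $\rho(f_1)=\rho(f_0)$. So $\rho$ is independent of the metrics and is well defined on $\SBQ(X)$.

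The same argument, with Theorem \ref{thm:APS}(a) applied to a normal bordism, shows that $\beta(f)=f_*[D_M]-[D_X]$ is well defined on $\NBQ(X)$.

\subsection{The maps out of the L-groups}
Let $f$ be a null-bordant cycle, so that $\pa\Phi=f\cup f'$ with $f'$ an equivalence. Then
\[
\Ind(f)=\Ind(f)+\Ind(f')=\Ind(\pa\Phi)=0 .
\]
The first equality is Proposition \ref{prop:two}(a), and the second is Lemma \ref{lem:glue}. The third holds because $\Ind(\pa\Phi)$ is the image of $\beta(\pa\Phi)$, which vanishes by Theorem \ref{thm:APS}(a).

Thus $\Ind(f_1)+\Ind(-f_0)=0$ for bordant cycles with arbitrary metrics. Every cycle is bordant to itself, so $\Ind(f_1)=\Ind(f_0)$. Hence $\Ind$ is a well-defined homomorphism on both L-groups. We set $\Ind_{\rm APS}=\Ind$ on $\LBQ(X)$, and $\Ind_{\rm APS}=\kappa_m^{-1}\Ind$ on $\LBQ(X\times I)$.

\subsection{Commutativity}
The second square commutes because $\rho(f)$ is by definition a lift of $\beta(f)$. The third commutes because, for closed spaces, $\Ind(f)$ is by definition the image of $\beta(f)$.

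For the first square, realize $\alpha$ by $\Phi:W\to M\times I$ with $\pa\Phi=g\sqcup-\id_M$, as in \S\ref{sec:sequence}. Theorem \ref{thm:APS}(b) and Proposition \ref{prop:two}(b) give
\[
\iota\Ind_{\rm APS}(\alpha)=\rho(g)-\rho(\id_M)=\rho(f\circ g)-\rho(f)=\rho(\alpha\cdot[f])-\rho[f].
\]
This proves Theorem \ref{thm:main}. \qed

\section{Further considerations}\label{sec:further}

\subsection{Comparison with the Hilsum-Skandalis perturbation}
We check that our maps are those of \cite{AP17}, up to orientation conventions and the constant $\kappa_m$. Only the perturbation is different, so we recall theirs in our sign conventions.

Let $f:M\to Y$ be an equivalence of closed $n$-dimensional spaces. On $H_M\oplus H_Y$ put $a^\sharp=\tau a^*\tau$ and $\epsilon=(-1)^{n+1}$, so that $d^\sharp=\epsilon d$. The pull-back in \cite{AP17} is given by \eqref{eq:T} with a ball bundle in place of $M\times\Omega$; its homotopy class does not depend on this choice \cite{HS92,ALMP17}. It is then multiplied on both sides by $\mu(D)$, where $\mu$ is an even Schwartz function with $\mu(0)=1$. This also preserves the homotopy class, since $1-\mu(D)=dk+kd$ with $k=d^*(1-\mu(D))D^{-2}$.

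Call the result $T$, and regard $T$ and $T'$ as operators on $H_M\oplus H_Y$. Write $1_Y-T'T=dy+yd$ with $y^\sharp=\epsilon y$, and put
\[
R=1+iT,\qquad d_t=d+t\gamma T',\qquad L_t=R^\sharp R+t\gamma(Ty-yT').
\]
For small $t>0$, the differential $d_t$ is acyclic, being a mapping cone of $T'$. It is $\epsilon$-symmetric for the nondegenerate form $\ang{\cdot,\tau L_t\,\cdot}$. The signature operator of an acyclic symmetric differential is invertible \cite{HS92}. The Hilsum-Skandalis operator is the signature operator of $(L_t,d_t)$, transported to the standard form along the path that runs through $L_s$ to $L_0$, and then through $(1+isT)^\sharp(1+isT)$ to $1$.

The factors $\mu(D)$ place $T$, $Ty$ and $yT'$ in the Banach algebra
\[
\mathcal S=\{a: a,\ Da,\ aD\in\fC\},
\]
whose unitization is closed under holomorphic functional calculus. So this operator differs from $D$ by an element of $\fC$; compare \cite[\S9]{PS07}.

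\begin{proposition}
For small $t>0$, the Hilsum-Skandalis perturbation is joined to $A_T$ by a path of trivializing perturbations. Hence the two give the same rho classes and the same APS index classes.
\end{proposition}

\begin{proof}
Put $R_t=R(L_0^{-1}L_t)^{1/2}$, so that $R_t^\sharp R_t=L_t$. Then $N_t=R_td_tR_t^{-1}$ is acyclic and satisfies $N_t^\sharp=\epsilon N_t$. Let $S$ run through $R_s$ from $R_t$ to $R$, and then through $1+isT$ to $1$. The pairs $(S^\sharp S,\,S^{-1}N_tS)$ are acyclic and symmetric, and their forms trace out the path above. Since $S-1$ varies continuously in $\mathcal S$, their transported signature operators form a path of invertible perturbations of $D$. It joins the Hilsum-Skandalis operator to $N_t+N_t^*$.

In $\mathcal S$ we have $R_t=(1+tk_0+O(t^2))R$ for some $k_0$. Thus, with an error measured in operator norm,
\[
N_t=d+t\big(R\gamma T'R^{-1}+k_0d-dk_0\big)+O(t^2).
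\]
Moreover $R\gamma T'R^{-1}=\gamma(T'+TT'T+iTT'-iT'T)$, and $T$ is homotopy unitary. So the coefficient of $t$ equals $J_1+i\gamma(1_M-1_Y)$, where $J_1=J_T+k_1d-dk_1$ for some bounded $k_1$ preserving $\dom d$. The term $i\gamma(1_M-1_Y)$ is skew-adjoint, so
\[
N_t+N_t^*=D+t(J_1+J_1^*)+O(t^2).
\]
The hypotheses of Lemma \ref{lem:key} hold uniformly on the segment from $J_1$ to $J_T$. The resulting spectral gap $t$ absorbs the error $O(t^2)$. So the segment from $N_t+N_t^*$ to $D+A_T$ consists of invertible operators.
\end{proof}

\subsection{Dependence on the mezzoperversity}
Following Banagl \cite{Ban06}, refine the stratification of $X\times I$ by cutting each singular stratum at $t=\frac12$. Suppose that the refined space has a self-dual mezzoperversity restricting to two given ones at the ends. Pull it back to $M\times I$ and $Y\times I$. Then $f\times\id_I$ is a bordism to which Section \ref{sec:map} applies, so the two diagrams coincide.

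This is always so if $X$ has depth one. The new links are then suspensions of manifolds. Those of even dimension have no middle cohomology, so no choice is needed along the new strata. For isolated conical points in odd dimensions, Liu \cite{Liu26} proves independence of the K-homology class without inverting $2$. In greater depth the situation is different.

\begin{proposition}\label{prop:example}
There is a simply connected Cheeger space of depth two with two self-dual mezzoperversities for which the maps $\beta$ differ, as do the maps $\Ind_{\rm APS}$ on $\LBQ(X)$.
\end{proposition}

\begin{proof}
Let $Z$ be the closed unit ball of $\C^2$, with each fibre of the map
\[
S^3\to[0,1],\qquad(z,w)\mapsto|z|^2
\]
collapsed to a point. It is homotopy equivalent to $S^4$. Its strata are the open ball, an open arc with link the torus $T^2$, and two points. The links of the points are solid tori with collapsed boundary, of dimension three. So every line in $H^1(T^2;\R)$ is a self-dual mezzoperversity.

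Collapsing only the Hopf circles gives $\C P^2$. Hence there is a map $q:\C P^2\to Z$ whose fibres are circles over the open arc and points elsewhere. The complex $Rq_*\R$ is Verdier self-dual and constant on the regular part, and its stalks lie in degrees $0$ and $1$. It therefore satisfies the axioms for a refined middle perversity sheaf in \cite{ABLMP15}. By the main results of that paper, every such sheaf is the sheaf of a mezzoperversity, and its hypercohomology is the corresponding $L^2$ cohomology.

So for some line $W$ the middle $L^2$ cohomology of $Z$ is $H^2(\C P^2)$. This is one-dimensional, so the signature $\sigma(Z,W)$ is $\pm1$. The stratified diffeomorphism $(z,w)\mapsto(z,\bar w)$ reverses orientation. It therefore carries $W$ to a line $W'$ with $\sigma(Z,W')=-\sigma(Z,W)$.

Let $g:P\to S^8$ be a degree one normal map from a closed almost parallelizable manifold with $\sigma(P)\neq0$ \cite{MK60}. Take $X=Z\times S^8$ and $f=\id_Z\times g$. All strata have dimension at least eight, so $f$ defines a class in $\NBQ(X)$. By (H3), its index in $K_0(\C)=\mathbb Z$ is $\sigma(Z,W)\sigma(P)$ for one mezzoperversity, and the negative of this for the other. This index is the image of $\beta(f)$.
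\end{proof}

The example contradicts the independence statement in \cite{AP17}, and the statements about the signature in \cite{Ban06,ALMP17} on which it rests. The argument, as presented in \cite{AP17}, checks that the suspension of an odd-dimensional link has no middle cohomology by computing with the lower middle perversity. If the link is not itself a Witt space, the relevant group has one mezzoperversity on each half of the suspension, and it need not vanish. Theorem \ref{thm:main} is unaffected, since it holds for every choice.

\end{document}
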